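\documentclass[a4paper,reqno]{amsart}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Dsg}{\mathrm{D}_{\mathrm{sg}}}
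\newcommand{\bR}{\mathbf{R}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\RHom}{\bR\!\Hom}
\newcommand{\RcHom}{\bR\mathcal{H}\mathit{om}}
\newcommand{\cEnd}{\mathcal{E}\mathit{nd}}
\newcommand{\Lot}{\otimes^{\bL}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\C}{\mathbb{C}}

\title{Lifting derived equivalences along crepant contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every Fourier--Mukai equivalence between Gorenstein varieties of dimension at most three lifts to their crepant resolutions, provided that these carry relative tilting bundles. The varieties need not be birational, and their singularities need not be isolated. The proviso is automatic for Du Val surfaces and for threefolds with compound Du Val singularities. The same holds for noncommutative crepant resolutions, and for the $\mathbb{Q}$-factorialisations of arbitrary Gorenstein terminal threefolds. As a consequence, the autoequivalence group of the singular variety is a subquotient of that of its resolution. The lift is an explicit truncation, which for the identity functor recovers the noncommutative twist of Donovan and Wemyss.
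\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Crepant contractions are one of the main sources of derived autoequivalences. Donovan and Wemyss attach to a contraction its noncommutative twist \cite{DW1,DW2}, and Bodzenta and Bondal relate flops to spherical functors \cite{BB}. Godinho realises the noncommutative twist as the twist around a ring morphism, and so obtains spherical twists on schemes with Gorenstein singularities \cite{Go}; see also \cite{Go2,Z}.

These constructions raise a basic question. Does a singular variety have derived symmetries which are invisible on its crepant resolution? More generally, let $X \to Y$ and $X' \to Y'$ be crepant resolutions. Does a derived equivalence between $Y$ and $Y'$ come from one between $X$ and $X'$?

For the identity functor of $Y$, this is a form of the Bondal--Orlov conjecture. For threefolds that conjecture is due to Bridgeland \cite{Br}, with extensions to singular and noncommutative models in \cite{Ch,V1,V2,IR,IW1}. All of these results compare two models over a common base, and are proved locally on that base. An arbitrary equivalence need not send any point of $Y$ to a point of $Y'$, so there is no base over which to localise. This paper answers the question for arbitrary Fourier--Mukai equivalences in dimension at most three, in the setting of contractions with relative tilting bundles used in \cite{DW2,Go}.

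\subsection{Lifting to crepant resolutions}

A \emph{Fourier--Mukai equivalence} will mean an equivalence whose kernel is a bounded coherent complex, with support proper over both factors. We use the same letter for a kernel and its functor.

\begin{thmx}[\ref{resolutions}]\label{A}
Let $Y$ and $Y'$ be normal Gorenstein varieties of dimension at most three, and let $f \colon X \to Y$ and $f' \colon X' \to Y'$ be crepant resolutions with relative tilting bundles, as in Setup~\ref{geometric setup}. For every Fourier--Mukai equivalence $P \colon \Db(Y) \to \Db(Y')$ there is a Fourier--Mukai equivalence $\widetilde P \colon \Db(X) \to \Db(X')$ such that
\[
\bR f'_* \circ \widetilde P \cong P \circ \bR f_*
\qquad\text{and}\qquad
\widetilde P \circ \bL f^* \cong \bL f'^* \circ P .
\]
\end{thmx}

We then say that $\widetilde P$ \emph{lifts} $P$. The theorem covers the minimal resolutions of all Du Val surfaces, and all projective crepant resolutions of complex threefolds with compound Du Val (cDV) singularities, isolated or not. It implies that, for complex projective threefolds as in the theorem, the Hodge numbers of $X$ are derived invariants of $Y$ (Corollary~\ref{hodge}).

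\subsection{Lifting to noncommutative crepant resolutions}

Theorem~\ref{A} follows from a statement about sheaves of algebras, in which the lift is explicit. Symmetric orders are defined in \ref{def order}. The nonsingular ones include all noncommutative crepant resolutions.

\begin{thmx}[\ref{orders}]\label{B}
Let $\cA$ and $\cA'$ be nonsingular symmetric orders on varieties of dimension at most three, with nonzero idempotents $e$ and $e'$. Write $\cB = e\cA e$ and $\cB' = e'\cA' e'$, and let $P \colon \Db(\cB) \to \Db(\cB')$ be a Fourier--Mukai equivalence. If the kernel $P$ has no cohomology above degree $m$, then
\[
K_m = \tau_{\leq m}\, \RcHom_{\cB^{\op} \boxtimes \cB'}(e\cA \boxtimes \cA' e', P)
\]
is the kernel of an equivalence $\Db(\cA) \to \Db(\cA')$ which lifts $P$.
\end{thmx}

When $P$ is the identity of an affine variety and $m=0$, this is the tilting bimodule $\Hom_R(M',M)$ of Iyama--Reiten and Iyama--Wemyss \cite{IR,IW1}.

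The proof studies the cone $Q$ of the adjunction unit of $K_m$. We show that $Q$ splits off and is self-dual. Truncation bounds its cohomological degrees from below, so duality bounds them from above, and in dimension at most three the two bounds are incompatible.

The separate ingredients have precedents. Rouquier lifts stable equivalences of blocks by truncating a bimodule resolution \cite{Ro}, and Booth and Zhang describe powers of twists by truncations \cite{Bo,Z}. The splitting of the unit is analogous to the argument for defects of invertible quantum dimension in \cite{CR}. Proving an equivalence by a dimension count on a product goes back to arguments such as \cite{BKR}.

\subsection{Lifting to minimal models}

Not every threefold has a crepant resolution. For isolated singularities, the smoothness of $X$ and $X'$ can be dropped.

\begin{thmx}[\ref{terminal}]\label{C}
Let $Y$ and $Y'$ be complex Gorenstein terminal threefolds, with projective $\mathbb{Q}$-factorialisations $X \to Y$ and $X' \to Y'$. Every Fourier--Mukai equivalence $\Db(Y) \to \Db(Y')$ lifts to a Fourier--Mukai equivalence $\Db(X) \to \Db(X')$.
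\end{thmx}

\subsection{Autoequivalence groups}

Write $\Aut \Db(Y)$ for the group of Fourier--Mukai autoequivalences of $Y$. Let $\Aut(X,f) \subseteq \Aut\Db(X)$ be the stabiliser of the essential image of $\bL f^*$.

\begin{thmx}[\ref{groups}]\label{D}
For $f \colon X \to Y$ as in Theorem~\ref{A} or~\ref{C}, restriction is a surjective homomorphism
\[
\Aut(X,f) \longrightarrow \Aut \Db(Y).
\]
If $X$ is smooth and $Y$ is singular, then its kernel is infinite.
\end{thmx}

In particular, the twists on such a singular variety $Y$ provided by \cite{DW2,Go} are all restrictions of autoequivalences of $X$. The elements of the kernel that we construct are the lifts $K_m$ of the identity. They exist without any periodicity or relatively spherical assumption, and Remark~\ref{twist} compares them with the noncommutative twist.

The results have two limits. We do not treat crepant resolutions without a relative tilting bundle. We also make no claim about lifting in dimension four or more, where $K_m$ need not be an equivalence (Example~\ref{four}).

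\subsection{Conventions}

Varieties are integral and quasi-projective over an algebraically closed field $k$, which is arbitrary unless specified. The dimension of a point is the dimension of its closure. Modules are right modules. For a coherent sheaf of algebras $\cA$, we write $\D(\cA)$ for the unbounded derived category of quasi-coherent modules, with its standard dg enhancement, and $\Db(\cA)$ for the complexes with bounded coherent cohomology. The projections from $Y \times Y'$ are $p$ and $p'$. Truncations $\tau$ refer to the standard t-structure.

\section{Background on kernels}

\subsection{Symmetric orders}

\begin{definition}\label{def order}
A \emph{symmetric order} on a normal Gorenstein variety $Y$ is a coherent $\cO_Y$-algebra $\cA$ whose generic stalk is central simple over $k(Y)$, and for which there is a bimodule isomorphism
\[
\cA \cong \RcHom_Y(\cA,\cO_Y).
\]
It is \emph{nonsingular} if $\cA(U)$ has finite global dimension for every affine open $U \subseteq Y$.
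\end{definition}

A symmetric order is maximal Cohen--Macaulay, and its centre is $\cO_Y$ because $Y$ is normal. The sheaf $\cO_Y$ is a symmetric order. If $\cA$ is one, then so are $\cA^{\op}$ and $e\cA e$, for any nonzero idempotent $e \in \Gamma(Y,\cA)$. If $\cM \neq 0$ is reflexive and $\cEnd_Y(\cM)$ is Cohen--Macaulay, then $\cEnd_Y(\cM)$ is a symmetric order, since its trace pairing is perfect in codimension one.

The category $\D(\cA)$ is compactly generated by the modules $\cA \otimes \cL$, where $\cL$ runs over the line bundles on $Y$. Its compact objects are the perfect complexes; see \cite{BDG}. If $\cA$ is nonsingular, these are the objects of $\Db(\cA)$.

\subsection{Kernels and their adjoints}

Let $\cA$ and $\cA'$ be symmetric orders on $Y$ and $Y'$, of dimensions $n$ and $n'$. A \emph{kernel} $K \colon \cA \to \cA'$ is an object of $\D(\cA^{\op} \boxtimes \cA')$ on $Y \times Y'$. It acts by
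\[
K(E) = \bR p'_*(p^*E \Lot_{\cA} K).
\]
This identifies kernels with dg functors $\D(\cA) \to \D(\cA')$ which preserve coproducts, and convolution with composition \cite[\S 4]{BFN}. We write $L \circ K$ for ``$K$ then $L$''. The identity kernel $\Delta_{\cA}$ is the sheaf $\cA$ on the diagonal, and
\begin{equation}\label{centre}
\End(\Delta_{\cA}) = \Gamma(Y,\cO_Y).
\end{equation}
Exchanging the factors turns $K$ into a kernel $K^t \colon \cA'^{\op} \to \cA^{\op}$, and reverses the order of composition.

\begin{definition}
A kernel $K$ is \emph{proper} if it has bounded coherent cohomology and its support is proper over both $Y$ and $Y'$. In this case, set
\[
K^\dagger = \RcHom_{Y\times Y'}(K, p^*\omega_Y)[n],
\]
regarded as a kernel $\cA' \to \cA$. A \emph{Fourier--Mukai equivalence} is a proper kernel which induces an equivalence $\D(\cA) \to \D(\cA')$.
\end{definition}

A proper kernel sends perfect complexes into $\Db(\cA')$. As $Y \times Y'$ is Gorenstein, $K^\dagger$ is again proper, and
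\begin{equation}\label{double dual}
K^{\dagger\dagger} \cong K \otimes (\omega_Y^{-1} \boxtimes \omega_{Y'})[n'-n].
\end{equation}

\begin{lemma}\label{adjoint}
Let $K \colon \cA \to \cA'$ be a proper kernel which preserves perfect complexes.
\begin{enumerate}
\item The right adjoint of $K$ is $K^\dagger$.
\item Let $\cA''$ be a symmetric order on $Y''$, and let $Z \colon \cA'' \to \cA'$ be a bounded below kernel. In terms of the projections from $Y'' \times Y' \times Y$,
\begin{equation}\label{formula}
K^\dagger \circ Z \cong \bR p_{13*}\RcHom_{p_2^*\cA'}\bigl(p_{32}^*K,\; p_{12}^*Z \otimes p_3^*\omega_Y\bigr)[n].
\end{equation}
\item If $Z$ is proper, then so is $K^\dagger \circ Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $K$ preserves compact objects, its right adjoint preserves coproducts, and so is given by a kernel $K^R$. For any kernel $V \colon \cA'' \to \cA$ we have
\[
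K \circ V = \bR p_{12*}\bigl(p_{13}^*V \Lot_{\cA} p_{32}^*K\bigr).
\]
The complex in brackets is supported on a closed subset which is proper over $Y'' \times Y'$, and $p_{12}^!Z = p_{12}^*Z \otimes p_3^*\omega_Y[n]$. Write $W$ for the right-hand side of \eqref{formula}. Grothendieck duality and the tensor-hom adjunction give
\[
\Hom(V, K^R \circ Z) \cong \Hom(K \circ V, Z) \cong \Hom(V,W),
\]
naturally in $V$. Hence $K^R \circ Z \cong W$. Taking $Z = \Delta_{\cA'}$, and using that $\cA'$ is symmetric,
\[
K^R \cong \RcHom_{p'^*\cA'}(K,\, p'^*\cA' \otimes p^*\omega_Y)[n] \cong K^\dagger.
\]
This proves (1) and (2).

If $Z$ is proper, the complex pushed forward in \eqref{formula} is bounded below with coherent cohomology. It is supported on $\Supp Z \times_{Y'} \Supp K$, which is proper over both $Y''$ and $Y$. Finally, a convolution of bounded above kernels is bounded above. This proves (3).
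\end{proof}

In particular $\Delta_{\cA}^\dagger \cong \Delta_{\cA}$.

\begin{lemma}\label{FM}
Let $P \colon \cA \to \cA'$ be a Fourier--Mukai equivalence.
\begin{enumerate}
\item Its inverse is $P^\dagger$. Moreover $n = n'$ and $P \otimes (\omega_Y^{-1} \boxtimes \omega_{Y'}) \cong P$.
\item For affine opens $U \subseteq Y$ and $U' \subseteq Y'$, the complex $\bR\Gamma(U \times U', P)$ has finite flat dimension over each of $\cA(U)$ and $\cA'(U')$.
\item $P$ restricts to equivalences on perfect complexes and on $\Db$. Inverses, composites and transposes of Fourier--Mukai equivalences are Fourier--Mukai equivalences.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Equivalences preserve compact objects. By Lemma~\ref{adjoint}, $P^\dagger$ is the inverse of $P$, and $P^{\dagger\dagger}$ is the inverse of $P^\dagger$. Thus $P^{\dagger\dagger} \cong P$. Since $P$ is bounded and nonzero, the claim follows from \eqref{double dual}.

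(2) There is a $c$ such that $P^\dagger$ sends $\D^{\leq 0}$ into $\D^{\leq c}$. Its right adjoint $P$ therefore sends $\D^{\geq 0}$ into $\D^{\geq -c}$. Apply this to the pushforward to $Y$ of an arbitrary $\cA(U)$-module $F$, and take sections over $U'$. We find that $F \Lot_{\cA(U)} \bR\Gamma(U\times U',P)$ has no cohomology below degree $-c$. For the other side, use the invertible kernel $P^t$.

(3) By (2), both $P$ and $P^\dagger$ preserve $\Db$. Composites are proper by Lemma~\ref{adjoint}(3), and the rest is clear.
\end{proof}

The last lemma of this section produces the splittings used below.

\begin{lemma}\label{split}
Let $G \colon \cA \to \cA$ be a proper kernel with $G \cong G^\dagger$, and let $e \in \Gamma(Y,\cA)$ be a nonzero idempotent.
\begin{enumerate}
\item If $\eta \colon \Delta_{\cA} \to G$ is such that $e\eta e$ is an isomorphism, then $\eta$ is a split monomorphism, and its cone $Q$ satisfies $Q \cong Q^\dagger$.
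\item If $\varepsilon \colon G \to \Delta_{\cA}$ is such that $e\varepsilon e$ is an isomorphism, then $\varepsilon$ is a split epimorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose an isomorphism $\alpha \colon G \to G^\dagger$. By \eqref{centre}, the composite
\[
\Delta_{\cA} \xrightarrow{\ \eta\ } G \xrightarrow{\ \alpha\ } G^\dagger \xrightarrow{\ \eta^\dagger\ } \Delta_{\cA}^\dagger \cong \Delta_{\cA}
\]
is multiplication by a function $z$ on $Y$. Duality commutes with the operation $e(-)e$, so $z$ acts invertibly on $e\cA e$. This coherent sheaf has full support, and therefore $z$ is a unit. Hence $\eta$ splits, and its cone is isomorphic to the fibre of $\eta^\dagger\alpha$, which is $Q^\dagger$.

(2) Apply (1) to $\varepsilon^\dagger$, and dualise back.
\end{proof}

\section{Lifting along idempotents}

\subsection{Setting}

\begin{setup}\label{setup}
Let $\cA$ and $\cA'$ be symmetric orders on $Y$ and $Y'$, with nonzero global idempotents $e$ and $e'$. Put $\cB = e\cA e$ and $\cB' = e'\cA'e'$. Let $P \colon \cB \to \cB'$ be a Fourier--Mukai equivalence, and let $m$ be an integer such that the complex $P$ lies in $\D^{\leq m}$. Write $n$ for the common dimension of $Y$ and $Y'$.
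\end{setup}

The exact functor $j^* = (-)e \colon \D(\cA) \to \D(\cB)$ has the fully faithful left adjoint $j_! = - \Lot_{\cB} e\cA$. Define $j'^*$ and $j'_!$ in the same way. For a kernel $V \colon \cA \to \cA'$, we have $V \circ j_! = eV$ and $j'^* \circ V = Ve'$. We say that $V$ \emph{lifts} $P$ if
\begin{equation}\label{lifts}
j'^* \circ V \cong P \circ j^* \qquad\text{and}\qquad V \circ j_! \cong j'_! \circ P.
\end{equation}

\begin{notation}\label{JKZ}
Consider the kernels $\cA \to \cA'$ given by
\[
J = \RcHom_{\cB^{\op}\boxtimes\cB'}(e\cA \boxtimes \cA'e', P), \qquad K = K_m = \tau_{\leq m}J, \qquad Z = \tau_{>m}J.
\]
\end{notation}

The complex $J$ is bounded below, has coherent cohomology, and is supported on $\Supp P$. Thus $K$ is proper. By construction, for every kernel $V \colon \cA \to \cA'$,
\begin{equation}\label{universal}
\Hom(V,J) \cong \Hom(eVe',P).
\end{equation}

\subsection{The truncated kernel}

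Although $J$ is usually unbounded above, it becomes bounded after multiplication by either idempotent.

\begin{lemma}\label{compatible}
The kernel $K$ lifts $P$, and $K^{\dagger\dagger} \cong K$.
\end{lemma}

\begin{proof}
Let $\mathrm{tr} \colon \cA \to \cO_Y$ be the image of $1$ under the isomorphism in Definition~\ref{def order}. It induces isomorphisms
\[
\RcHom_{\cB^{\op}}(e\cA,\cB) \cong \RcHom_Y(e\cA,\cO_Y) \cong \cA e,
\]
and the inverse of their composite is the map given by multiplication. Now $Je' = \RcHom_{\cB^{\op}}(e\cA,P)$ and $eJe' = P$. Over a product of affine opens, the multiplication map $\cA e \Lot_{\cB} P \to Je'$ is thus the evaluation map
\[
\RcHom_{\cB^{\op}}(e\cA,\cB) \Lot_{\cB} P \longrightarrow \RcHom_{\cB^{\op}}(e\cA,P).
\]
This is an isomorphism, because $e\cA$ is coherent and $P$ has finite flat dimension over $\cB$ by Lemma~\ref{FM}(2). Arguing in the same way on the other side, we obtain
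\begin{equation}\label{corners}
Je' \cong \cA e \Lot_{\cB} P = P \circ j^*, \qquad eJ \cong P \Lot_{\cB'} e'\cA' = j'_! \circ P.
\end{equation}
Both complexes lie in $\D^{\leq m}$, since $P$ does. Multiplication by an idempotent commutes with truncation, so $Ke' \cong Je'$ and $eK \cong eJ$. This proves \eqref{lifts}.

The passage from $P$ to $K$ commutes with tensoring by line bundles on $Y \times Y'$. The second claim therefore follows from Lemma~\ref{FM}(1) and \eqref{double dual}.
\end{proof}

The following estimate is where the truncation is used. It replaces localisation over a common base.

\begin{prop}\label{estimate}
Suppose that $K$ preserves perfect complexes. Let $\xi \in Y \times Y$ be a point with closure $\Xi$, and let $x$ be its image under the first projection. Then
\[
\bigl(\bR\Gamma_{\Xi}(K^\dagger \circ Z)\bigr)_\xi \in \D^{\geq\, 1 + \dim x - \dim \xi},
\]
where $\bR\Gamma_\Xi$ denotes the sheaf version of local cohomology.
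\end{prop}

\begin{proof}
Put $\delta = \dim\xi - \dim x$. Choose an open neighbourhood $U$ of $x$ over which every fibre of the first projection $\Xi \to Y$ has dimension at most $\delta$. We work on $U \times Y' \times Y$, and write $T = p_{13}^{-1}(\Xi)$.

The projection $p_{12}$ is flat, and its fibres are Cohen--Macaulay of pure dimension $n$. The closed subset $T$ meets each fibre in codimension at least $n - \delta$. For a coherent sheaf $F$ on $U \times Y'$, the depth of $p_{12}^*F$ at a point is the depth of $F$ at its image plus the depth of the local ring of the fibre. So $p_{12}^*F$ has depth at least $n-\delta$ at every point of $T$, and $\bR\Gamma_T(p_{12}^*F) \in \D^{\geq n-\delta}$. Applying this to the cohomology sheaves of $Z \in \D^{\geq m+1}$ gives
\[
\bR\Gamma_T(p_{12}^*Z \otimes p_3^*\omega_Y) \in \D^{\geq m+1+n-\delta}.
\]
By \eqref{formula}, over $U \times Y$ we have
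\[
\bR\Gamma_\Xi(K^\dagger \circ Z) \cong \bR p_{13*}\RcHom_{p_2^*\cA'}\bigl(p_{32}^*K,\; \bR\Gamma_T(p_{12}^*Z\otimes p_3^*\omega_Y)\bigr)[n].
\]
Since $p_{32}^*K \in \D^{\leq m}$ and $\bR p_{13*}$ is left t-exact, this complex lies in $\D^{\geq 1-\delta}$.
\end{proof}

\subsection{The obstruction}

In this subsection, assume that both $K$ and $K^\dagger$ preserve perfect complexes. By Lemmas~\ref{adjoint} and~\ref{compatible}, each is then right adjoint to the other. Hence
\[
G = K^\dagger \circ K \qquad\text{and}\qquad G' = K \circ K^\dagger \cong K^{\dagger\dagger}\circ K^\dagger
\]
are right adjoint to themselves. They are proper by Lemma~\ref{adjoint}(3), and they preserve perfect complexes. So Lemma~\ref{adjoint}(1) gives
\begin{equation}\label{self dual}
G \cong G^\dagger \qquad\text{and}\qquad G' \cong G'^\dagger.
\end{equation}
Let $\eta \colon \Delta_{\cA} \to G$ be the unit, and let $Q$ be its cone. This is a bounded coherent complex on $Y \times Y$, and $K$ is fully faithful if and only if $Q=0$.

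\begin{lemma}\label{obstruction}
The following hold.
\begin{enumerate}
\item $j^* \circ Q = 0$.
\item $G \cong \Delta_{\cA} \oplus Q$ and $Q \cong Q^\dagger$.
\item $Q$ is a direct summand of $(K^\dagger \circ Z)[-1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $E \in \D(\cB)$ and $F \in \D(\cA)$, consider
\[
\RHom(j_!E,F) \xrightarrow{\ K\ } \RHom(Kj_!E,KF) \xrightarrow{\ j'^*\ } \RHom(j'^*Kj_!E,\, j'^*KF).
\]
The second map is an isomorphism, since $Kj_!E \cong j'_!PE$ lies in the image of $j'_!$. The composite is an isomorphism, since $j'^* \circ K \cong P \circ j^*$ and $P$ is an equivalence. So the first map is an isomorphism. Its cone is $\RHom(j_!E,QF) = \RHom(E,j^*QF)$, and (1) follows.

(2) By (1), $Qe=0$, so $e\eta e$ is an isomorphism. Now apply \eqref{self dual} and Lemma~\ref{split}(1).

(3) The truncation triangle of $J$ induces a triangle
\[
(K^\dagger \circ Z)[-1] \to G \to K^\dagger \circ J \to K^\dagger\circ Z.
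\]
By (1), $(K \circ Q)e' = j'^* \circ K \circ Q \cong P \circ j^* \circ Q = 0$. Adjunction and \eqref{universal} then give
\[
\Hom(Q, K^\dagger \circ J) \cong \Hom(K \circ Q, J) \cong \Hom\bigl(e(K\circ Q)e', P\bigr) = 0.
\]
The split monomorphism $Q \to G$ from (2) therefore factors through $(K^\dagger \circ Z)[-1]$, and the factorisation is again a split monomorphism.
\end{proof}

\begin{prop}\label{count}
Let $\xi$ be the generic point of an irreducible component of $\Supp Q$, and let $x,y \in Y$ be its two projections. Then
\[
0 \leq \dim x + \dim y - \dim \xi \leq n-4.
\]
\end{prop}

\begin{proof}
Write $s = \dim \xi$. The first inequality holds because $\xi$ lies in the product of the closures of $x$ and $y$.

The stalk $Q_\xi$ has cohomology of finite length, so it agrees with its local cohomology. Choose $i$ with $\mathrm{H}^i(Q_\xi) \neq 0$. By Lemma~\ref{obstruction}(3) and Proposition~\ref{estimate},
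\begin{equation}\label{first}
i \geq 2 + \dim x - s.
\end{equation}
The local ring of $Y\times Y$ at $\xi$ is Gorenstein of dimension $2n-s$. Hence the stalk at $\xi$ of $\RcHom(Q,\cO_{Y\times Y})[n]$ has nonzero cohomology in degree $(2n-s)-i-n$. Let $\xi^t$ be the image of $\xi$ under the exchange of factors. Since $Q \cong Q^\dagger$, the point $\xi^t$ is also the generic point of a component of $\Supp Q$, and $\mathrm{H}^{n-s-i}(Q_{\xi^t}) \neq 0$. The first projection of $\xi^t$ is $y$, so \eqref{first} applied to $\xi^t$ reads
\begin{equation}\label{second}
n-s-i \geq 2 + \dim y - s.
\end{equation}
Adding \eqref{first} and \eqref{second} proves the second inequality.
\end{proof}

\subsection{Establishing that $K$ is an equivalence}

\begin{theorem}\label{criterion}
Under Setup~\ref{setup}, suppose that $n \leq 3$ and that $K$ and $K^\dagger$ preserve perfect complexes. Then $K \colon \cA \to \cA'$ is a Fourier--Mukai equivalence which lifts $P$.
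\end{theorem}

\begin{proof}
By Proposition~\ref{count}, the support of $Q$ is empty, so $K$ is fully faithful. The counit $\varepsilon \colon G' \to \Delta_{\cA'}$ is therefore an isomorphism on the image of $K$. By \eqref{lifts}, this image contains the image of $j'_!$. Thus $e'\varepsilon$ is an isomorphism, and $\varepsilon$ is a split epimorphism by \eqref{self dual} and Lemma~\ref{split}(2).

Every $F \in \D(\cA')$ is then a summand of $KK^\dagger F$, so $K^\dagger F=0$ implies $F=0$. As $K$ is fully faithful, $K^\dagger$ kills the cone of each $\varepsilon_F$. Hence $\varepsilon$ is an isomorphism, and $K$ is an equivalence. It lifts $P$ by Lemma~\ref{compatible}.
\end{proof}

\begin{cor}\label{orders}
Under Setup~\ref{setup}, suppose that $n \leq 3$ and that $\cA$ and $\cA'$ are nonsingular. Then $K_m$ is a Fourier--Mukai equivalence which lifts $P$.
\end{cor}

\begin{proof}
The kernels $K$ and $K^\dagger$ are proper, so they send perfect complexes to bounded coherent complexes. These are perfect by nonsingularity, and Theorem~\ref{criterion} applies.
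\end{proof}

\begin{example}\label{identity}
Let $\cA = \cA' = \cEnd_Y(\cM)$ be a symmetric order with $\cM = \cO_Y \oplus \cM_0$. Let $e=e'$ be the projection onto $\cO_Y$, and let $P$ be the identity. Then $\cA e = \cM$, and $K_m$ is the complex
\[
\tau_{\leq m}\RcHom_Y(\cM,\cM)
\]
on the diagonal, for any $m \geq 0$.
\end{example}

The bound on $n$ in Corollary~\ref{orders} cannot be improved.

\begin{example}\label{four}
Let $M = \C[x_1,\dots,x_4]$ and $R = M^{\{\pm 1\}}$. Then $A = \End_R(M)$ is the skew group algebra $M \rtimes \{\pm1\}$, which is a nonsingular symmetric order, and $A/AeA = \C$. Let $S$ be the corresponding simple module. The group $\Ext_A^a(S,S)$ is nonzero exactly for $a=0,2,4$, and $\Ext^a_A(S,A)$ is nonzero exactly for $a=4$.

Put $E^b = \Ext^b_R(M,M)$. For $b>0$, this is a direct sum of copies of $S$. Since $M$ has depth four, $E^1$ and $E^2$ can be computed on the punctured spectrum, where they vanish because $A$ has depth four. The spectral sequence with second page $\Ext^a_A(S,E^b)$ converges to the cohomology of $\RHom_R(Se,M) = 0$. Its nonzero term at $(4,0)$ can only be cancelled from $(0,3)$, so $E^3 \neq 0$. The term at $(2,3)$ is then nonzero and can only be cancelled from $(0,4)$, so $E^4 \neq 0$.

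Take $m=3$ in Example~\ref{identity}, and regard $K$, $J$ and $Z$ as complexes of right $A$-modules. Since $\Hom(K,J[1]) = E^1=0$, the nonzero group $\Hom(K,Z[1]) = \Hom_A(E^3,E^4)$ embeds in $\Hom(K,K[2])$. So $K_3$ is not fully faithful.
\end{example}

\section{Lifting along crepant contractions}

\subsection{Setting}

\begin{setup}\label{geometric setup}
Let $f \colon X \to Y$ be a projective birational morphism of normal Gorenstein varieties, with $\bR f_*\cO_X = \cO_Y$ and $f^*\omega_Y \cong \omega_X$. Assume that there is a vector bundle $\cV = \cO_X \oplus \cV_0$ on $X$ which restricts to a tilting bundle over every affine open subset of $Y$. We call $\cV$ a \emph{relative tilting bundle}, and call $f$ a \emph{crepant resolution} if $X$ is smooth.
\end{setup}

\begin{remark}\label{automatic}
A relative tilting bundle exists whenever the fibres of $f$ have dimension at most one \cite[\S 3.3]{V1}. This holds if $Y$ is a surface, or if $Y$ is a threefold and $f$ is small. It also holds if $Y$ is a complex threefold with cDV singularities, since no crepant divisor is centred at a cDV point \cite[5.34]{KM}.
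\end{remark}

Put $\cM = f_*\cV$ and $\cA = f_*\cEnd_X(\cV)$, and let $e$ be the projection onto $\cO_X$. Since $f^!\cO_Y \cong \cO_X$, Grothendieck duality shows that $\cA$ is a symmetric order. In particular, $\cA$ and its summand $\cM = \cA e$ are maximal Cohen--Macaulay. The natural map $\cA \to \cEnd_Y(\cM)$ is an isomorphism, because both sides are reflexive and $f$ is an isomorphism in codimension one on $Y$; compare \cite[2.5]{DW2}.

Tilting theory gives a Fourier--Mukai equivalence
\[
\Psi = \bR f_*\RcHom_X(\cV,-) \colon \D(X) \to \D(\cA).
\]
We have $e\cA e = \cO_Y$, and
\begin{equation}\label{dictionary}
j^* \circ \Psi \cong \bR f_*, \qquad \Psi \circ \bL f^* \cong j_!.
\end{equation}
If $X$ is smooth, then $\cA$ is nonsingular. For a second contraction $f' \colon X' \to Y'$, we use the same notation with primes.

\subsection{Crepant resolutions}

\begin{theorem}\label{resolutions}
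Let $f \colon X \to Y$ and $f' \colon X' \to Y'$ be crepant resolutions as in Setup~\ref{geometric setup}, with $\dim Y \leq 3$. Every Fourier--Mukai equivalence $P \colon \Db(Y) \to \Db(Y')$ lifts to a Fourier--Mukai equivalence $\Db(X) \to \Db(X')$.
\end{theorem}

\begin{proof}
Choose $m$ with $P \in \D^{\leq m}$, and set $\widetilde P = \Psi'^{-1} \circ K_m \circ \Psi$. This is a Fourier--Mukai equivalence by Corollary~\ref{orders} and Lemma~\ref{FM}(3). It lifts $P$ by \eqref{lifts} and \eqref{dictionary}.
\end{proof}

\begin{cor}\label{hodge}
In Theorem~\ref{resolutions}, suppose that $Y$ and $Y'$ are complex projective threefolds which are Fourier--Mukai equivalent. Then $X$ and $X'$ have the same Hodge numbers.
\end{cor}

\begin{proof}
Derived equivalent smooth complex projective threefolds have the same Hodge numbers \cite{PS}.
\end{proof}

\subsection{Minimal models}

In this subsection $k=\C$. When $X$ is singular, the perfectness hypothesis of Theorem~\ref{criterion} has to be checked, and for this we use maximal modifications.

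Let $R$ be the coordinate ring of an affine normal Gorenstein threefold. A reflexive $R$-module $M$ is \emph{modifying} if $\End_R(M)$ is Cohen--Macaulay. It is \emph{maximal modifying} if, in addition, every reflexive $N$ with $M \oplus N$ modifying lies in $\operatorname{add} M$. Both properties are preserved by $\Hom_R(-,R)$. We need three results of Iyama and Wemyss.

\begin{enumerate}
\item[(M1)] If $R$ has isolated singularities, then a maximal Cohen--Macaulay module $N$ is modifying if and only if $\Ext^1_R(N,N)=0$ \cite[2.7]{IW1}.
\item[(M2)] If $M$ is maximal modifying and $N$ is modifying, then $\Hom_R(M,N)$ has projective dimension at most one over $\End_R(M)$ \cite[4.17]{IW1}.
\item[(M3)] If $X \to \Spec R$ is as in Setup~\ref{geometric setup}, and $X$ is $\mathbb{Q}$-factorial and terminal, then $f_*\cV$ is maximal modifying \cite[4.16]{IW2}.
\end{enumerate}

\begin{prop}\label{perfect}
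Let $f$ and $f'$ be as in Setup~\ref{geometric setup}, where $Y$ and $Y'$ are threefolds with isolated singularities, and $X$ and $X'$ are $\mathbb{Q}$-factorial and terminal. Let $P \colon \Db(Y) \to \Db(Y')$ be a Fourier--Mukai equivalence whose kernel lies in $\D^{\leq b}$. For $m \geq b+4$, both $K = K_m$ and $K^\dagger$ preserve perfect complexes.
\end{prop}

\begin{proof}
Let $E = \cA \otimes \cL$ for a line bundle $\cL$ on $Y$, and put $N = P(\cM \otimes \cL) \in \Db(Y')$. Note that $N \in \D^{\leq b+3} \subseteq \D^{\leq m-1}$. We first show that $K(E)$ is perfect.

(a) \emph{There is an isomorphism $K(E) \cong \tau_{\leq m}\RcHom_{Y'}(\cM',N)$.} We have $J \cong \RcHom(p'^*\cM',Je')$, so \eqref{corners} gives $J(E) \cong \RcHom_{Y'}(\cM',N)$. The sheaf $\cM$ is locally free on the smooth locus, so $\cA/\cA e\cA$ has finite support. By \eqref{corners}, the cohomology sheaves of $K$ in degrees above $b$ are killed by $e$. They are thus supported over a finite subset of $Y$, and have no higher direct images under $p'$. The remaining cohomology sheaves contribute only in degrees at most $b+3$. Hence $K(E) \in \D^{\leq m}$. Since $Z(E) \in \D^{\geq m+1}$, the claim follows.

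(b) \emph{Replacing $N$ by a modifying module.} Choose an affine open $\Spec R' \subseteq Y'$ containing all singular points, and let $M'$ and $A'$ be the sections of $\cM'$ and $\cA'$ over it. Restrict $N$ to this open set. The brutal truncation in degrees at most $m$ of a complete resolution of $N$ \cite{Bu} gives a triangle
\begin{equation}\label{approx}
N_0[-m] \to N \to F \to N_0[-m+1],
\end{equation}
where $N_0$ is maximal Cohen--Macaulay and $F$ is perfect. Necessarily $F \in \D^{\leq m-1}$.

By Lemma~\ref{FM}(3), $P$ induces an equivalence of singularity categories. These categories are unchanged by restriction to an open set containing the singular locus \cite{Or}. Therefore
\[
\Ext^1_{R'}(N_0,N_0) \cong \Hom_{\Dsg(Y')}(N,N[1]) \cong \Hom_{\Dsg(Y)}(\cM,\cM[1]).
\]
The last group vanishes by (M1), applied on an affine open subset of $Y$ containing its singular points. By (M1) again, $N_0$ is modifying.

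(c) \emph{$K(E)$ is perfect.} Apply $\RHom_{R'}(M',-)$ to \eqref{approx}. The complex $\RHom_{R'}(M',F) \cong F \Lot_{R'} e'A'$ is perfect over $A'$ and lies in $\D^{\leq m-1}$. So the first map becomes an isomorphism after applying $\tau_{>m}$. Together with (a), this gives a triangle over $\Spec R'$ whose three terms are
\[
\Hom_{R'}(M',N_0)[-m] \to K(E) \to F \Lot_{R'} e'A'.
\]
The first term is perfect by (M2) and (M3), so $K(E)$ is perfect over $\Spec R'$. Over the smooth locus of $Y'$ the order $\cA'$ is nonsingular, so the bounded coherent complex $K(E)$ is perfect there too. The objects $E$ generate the perfect complexes, and hence $K$ preserves them.

(d) \emph{The adjoint.} The transpose $K^t$ is the kernel attached to the equivalence $P^t$ and the orders $\cA'^{\op} = \cEnd(\cM'^\vee)$ and $\cA^{\op} = \cEnd(\cM^\vee)$. Steps (a)--(c) used only that the two sheaves have a free summand and are maximal modifying on affine opens, and this also holds for their duals. So $K^t$ preserves perfect complexes. For a line bundle $\cL'$ on $Y'$, duality for $p$ gives
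\[
K^\dagger(\cA' \otimes \cL') \cong \RcHom_Y\bigl(K^t(\cA' \otimes \omega_{Y'} \otimes \cL'^{-1}),\ \omega_Y\bigr).
\]
Since $\cA$ is symmetric, the dual of a perfect complex of left $\cA$-modules is a perfect complex of right $\cA$-modules. Thus $K^\dagger$ preserves perfect complexes.
\end{proof}

\begin{theorem}\label{minimal}
For $f$ and $f'$ as in Proposition~\ref{perfect}, every Fourier--Mukai equivalence $\Db(Y) \to \Db(Y')$ lifts to a Fourier--Mukai equivalence $\Db(X) \to \Db(X')$.
\end{theorem}

\begin{proof}
For $m \gg 0$, the kernel $K_m$ is an equivalence by Proposition~\ref{perfect} and Theorem~\ref{criterion}. The required lift is $\Psi'^{-1} \circ K_m \circ \Psi$.
\end{proof}

\begin{cor}\label{terminal}
Let $Y$ and $Y'$ be complex Gorenstein terminal threefolds, with projective $\mathbb{Q}$-factorialisations $X\to Y$ and $X' \to Y'$. Every Fourier--Mukai equivalence $\Db(Y) \to \Db(Y')$ lifts to a Fourier--Mukai equivalence $\Db(X) \to \Db(X')$. In particular, if such an equivalence exists and $Y$ has a projective small resolution, then so does $Y'$.
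\end{cor}

\begin{proof}
Terminal threefold singularities are isolated and rational. A $\mathbb{Q}$-factorialisation is small, so it is crepant, Gorenstein and terminal, and it satisfies Setup~\ref{geometric setup} by Remark~\ref{automatic}. Hence Theorem~\ref{minimal} applies. If $X$ is smooth, then every object of $\Db(X)$ is perfect. The same then holds on $X'$, so $X'$ is smooth.
\end{proof}

\subsection{Autoequivalences}

Fourier--Mukai autoequivalences are taken up to isomorphism of kernels. The functor $\bL f^* \colon \D(Y) \to \D(X)$ is fully faithful. An element $\Phi \in \Aut(X,f)$ therefore restricts to the autoequivalence
\[
\rho(\Phi) = \bR f_* \circ \Phi \circ \bL f^*
\]
of $\D(Y)$. Its kernel is $\bR(f\times f)_*\Phi$, which is proper. This defines a homomorphism $\rho \colon \Aut(X,f) \to \Aut\Db(Y)$.

\begin{theorem}\label{groups}
Let $f$ be as in Theorem~\ref{resolutions} or Theorem~\ref{minimal}. Then $\rho$ is surjective. If $X$ is smooth and $Y$ is singular, then $\ker\rho$ is infinite.
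\end{theorem}

\begin{proof}
A lift $\widetilde P$ of $P \in \Aut\Db(Y)$ lies in $\Aut(X,f)$ and satisfies $\rho(\widetilde P) = P$. This proves surjectivity.

Suppose that $X$ is smooth. By Corollary~\ref{orders}, each kernel $K_m$ of Example~\ref{identity} gives an element of $\ker\rho$. If $\ker \rho$ is finite, then $\RcHom_Y(\cM,\cM)$ must be bounded. Let $y \in Y$ be a closed point. Since $\cA_y$ has finite global dimension, the $\cA_y$-module $\Hom(\cM_y,k(y))$ has a finite projective resolution. Multiplying by $e$ shows that $k(y)$ lies in the thick subcategory generated by $\cM_y$. Hence $\Ext^i(k(y),k(y)) = 0$ for $i \gg 0$, and $Y$ is smooth at $y$.
\end{proof}

\begin{remark}\label{twist}
Let $\cI = \cA e\cA$, and suppose that the sheaf of contraction algebras $\cA/\cI$ is Cohen--Macaulay of pure codimension $t$ in $Y$. The fibre $C$ of the multiplication map $\cA e \Lot_Y e\cA \to \cI$ lies in $\D^{\leq 0}$ and is supported in codimension at least $t$. Applying $\RcHom_{\cA}(-,\cA) \cong \RcHom_Y(-,\cO_Y)$ gives a triangle whose terms are
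\[
\RcHom_{\cA}(\cI,\cA) \to \RcHom_Y(\cM,\cM) \to \RcHom_Y(C,\cO_Y).
\]
The first lies in $\D^{\leq t-1}$ and the third in $\D^{\geq t}$. So the lift $K_{t-1}$ of the identity is $\RcHom_{\cA}(\cI,\cA)$. When $\cA/\cI$ is perfect over $\cA$, this is the kernel of the noncommutative twist $\RcHom_{\cA}(\cI,-)$ of \cite{DW2,Go}.
\end{remark}

\end{document}
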